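\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essosc}{ess\,osc}

\title[Discontinuity sets for supercritical drifts]{On the discontinuity sets created by supercritical divergence-free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimensions $n\ge3$, a time-independent divergence-free drift in $L^{n-\lambda}$ is known to be able to make a bounded weak solution of an elliptic or parabolic equation discontinuous at a point. We determine, for every $\lambda\in(0,n-1]$, how large the set of discontinuities can be. If $\lambda\le n-2$ and $\lambda<\frac{n+1}2$, its largest possible dimension is exactly $\lambda$, and every compact set of Assouad dimension less than $\lambda$ is the discontinuity set of a solution with smooth data. For all other $\lambda$ there are bounded weak solutions which are nowhere continuous. We also find the sharp dimension for limits of smooth solutions, where the answer is different when $n=3,4$.
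\end{abstract}

\maketitle

\section{Introduction}

\subsection{De Giorgi--Nash--Moser theory with a drift}
By the work of De Giorgi \cite{DG}, Nash \cite{Nash} and Moser \cite{Moser}, weak solutions of uniformly elliptic and parabolic equations in divergence form are H\"older continuous. Applications to incompressible fluids call for a version of this theory for
\begin{equation}\label{par}
 \partial_tv-\Delta v+u\cdot\nabla v=0,\qquad \divr u=0,
\end{equation}
and for the stationary equation
\begin{equation}\label{ell}
 -\Delta v+u\cdot\nabla v=0,\qquad \divr u=0 .
\end{equation}
The scale-invariant Lebesgue space for the drift is $L^n$. H\"older continuity survives for subcritical and critical drifts, as shown by Stampacchia \cite{Stam}, Aronson \cite{Aron} and, for the class $\mathrm{BMO}^{-1}$, Friedlander and Vicol \cite{FV} and Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ}. For supercritical drifts continuity can fail. The purpose of this paper is to measure the extent of this failure.

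Throughout, $n\ge3$, $B$ is the unit ball of $\R^n$, and $u\in L^p(B)$ is divergence-free and independent of time, with
\[ p=n-\lambda\in[1,n). \]
A \emph{bounded weak solution} of \eqref{par} in $B\times I$, where $I$ is an open interval, is a function $v\in L^\infty$ with $\nabla v\in L^2_{\rm loc}$ which solves the equation in distributions, $u\cdot\nabla v$ being read as $\divr(uv)$. Such a function is weakly continuous in time, so for every $t\in I$ we can define its jump and its discontinuity set by
\[ J(x,t):=\lim_{r\to0}\essosc_{B_r(x)}v(\cdot,t),\qquad \Sigma_t:=\{x\in B: J(x,t)>0\}. \]
Solutions of \eqref{ell} are regarded as stationary solutions of \eqref{par}, and for them we omit $t$.

\subsection{The parabolic equation}
Silvestre, Vicol and Zlato\v s \cite{SVZ} proved loss of continuity for time-dependent drifts and for fractional diffusion. For \eqref{par} with a time-independent drift, Wu obtained the following result.

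\begin{theorem}[Wu, \cite{Wu}]\label{thm_wu}
For any $\lambda\in(0,n-1)$ there are a divergence-free $u\in L^{n-\lambda}(B)$ and a bounded weak solution of \eqref{par} which is discontinuous at the origin at some time $T>0$.
\end{theorem}

The integrability exponent cannot be improved, but the solution is smooth away from a single point. Our main result replaces this point by a set of optimal size, in the whole range of $\lambda$. We write $\dim_H$ and $\dim_P$ for the Hausdorff and packing dimensions, and recall that $\dim_H\le\dim_P$.

\begin{theorem}\label{thm_main}
Let $n\ge3$, $\lambda\in(0,n-1]$ and $p=n-\lambda$.
\begin{enumerate}
\item Suppose that $p\ge2$ and $p>\frac{n-1}2$. For every divergence-free $u\in L^p(B)$ there is a set of zero $\lambda$-dimensional packing measure which contains $\Sigma_t$ for all bounded weak solutions of \eqref{par} and all $t$. For a suitable such $u$, there is a stationary bounded weak solution with $\dim_H\Sigma=\lambda$.
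\item In all other cases, there are a divergence-free $u\in L^p(B)$ and a stationary bounded weak solution with $\Sigma=B$.
\end{enumerate}
\end{theorem}

Below $L^2$ the energy method cannot be applied to an arbitrary weak solution. Following an idea of Zhikov \cite{Zhikov}, we therefore also consider a smaller class. We call a bounded weak solution \emph{approximable} if, near every point of $B\times I$, it is the weak-$*$ limit of uniformly bounded smooth solutions whose drifts are smooth, divergence-free, independent of time, and converge to $u$ in $L^p$. The solutions in \cite{Wu} are obtained in this way. In the range of Theorem~\ref{thm_main}(1), every bounded weak solution is approximable (Lemma~\ref{lem_approx}). For $\frac{n-1}2<p<n$ put
\[ d(n,p):=\begin{cases} n-p, & p\ge2,\\[1mm] 1+\dfrac{(n-3)p}{2p-2}, & p<2.\end{cases} \]
The second case occurs only for $n=3$, where $d=1$, and for $n=4$, where $d=\frac{3p-2}{2p-2}$. In both dimensions it is strictly smaller than the value $n-p$ suggested by scaling.

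\begin{theorem}\label{thm_dim}
Let $\frac{n-1}2<p<n$. Every approximable solution of \eqref{par} satisfies $\dim_P\Sigma_t\le d(n,p)$ for all $t$. There are a divergence-free $u\in L^p(B)$ and a stationary approximable solution in $H^1(B)$ with $\dim_H\Sigma=d(n,p)$.
\end{theorem}

Below this dimension the discontinuity set can be prescribed, the data can be smooth, and the jump can be almost as large as the maximum principle permits. Recall that the Assouad dimension $\dim_AK$ is the infimum of those $\sigma$ for which every $r$-separated subset of $K\cap \bar B_R(x)$ has at most $C(R/r)^\sigma$ points, uniformly in $x$ and $0<r\le R$. It equals $\dim_HK$ for compact submanifolds and for self-similar Cantor sets with disjoint pieces.

\begin{theorem}\label{thm_set}
Let $\frac{n-1}2<p<n$, $T>0$ and $\eta\in(0,1]$, and let $K\subset B$ be a nonempty compact set with $\dim_AK<d(n,p)$. There exist a divergence-free $u\in L^p(\R^n)$, smooth outside $K$, and $g\in C_c^\infty(\R^n)$ with the following property. Equation \eqref{par} in $B\times(0,\infty)$, with initial and boundary values $g$, has an approximable solution $v$ which is smooth in $(B\setminus K)\times(0,\infty)$ and satisfies
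\[ |v|\le1,\qquad J(x,t)\ge2-\eta\quad\text{for all }x\in K,\ t\ge T. \]
In particular $\Sigma_t=K$ for all $t\ge T$. The same conclusion holds for \eqref{ell} with boundary values $g$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm_wu} follows by taking $K=\{0\}$. The Assouad dimension cannot be replaced by the Hausdorff, packing or upper box dimension; see Proposition~\ref{prop_box}. We do not characterize all the sets which occur as discontinuity sets. The extremal set in Theorem~\ref{thm_dim} is a countable union of compact sets accumulating at $\partial B$.
\end{remark}

At the exponent $\frac{n-1}2$ partial regularity ends abruptly, and discontinuity at every point becomes the typical behavior.

\begin{theorem}\label{thm_generic}
Let $1\le p\le\frac{n-1}2$. The Banach space of divergence-free fields in $L^p(B)$ has a dense $G_\delta$ subset whose elements have the following property. If $g=g(x)$ is Lipschitz and $v$ is any bounded weak solution of \eqref{par} in $B\times(0,T)$ with $v-g\in L^2(0,T;H^1_0(B))$, then
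\[ J(x,t)\ge\osc_{\partial B}g\qquad\text{for all }(x,t)\in B\times(0,T). \]
\end{theorem}

\subsection{The elliptic equation}
A bounded solution of \eqref{ell} with a discontinuity at one point was constructed in \cite{SSSZ} for $n=3$ and $p=1$. Filonov \cite{Fil} gave such examples for all $n\ge3$ and $p<n$, and Wu \cite{Wu} gave another proof. We refer to Filonov and Shilkin \cite{FS} for a survey, which also studies the set on which an unbounded solution blows up.

All the theorems above apply to \eqref{ell}. The next one completes Theorem~\ref{thm_main} and shows that approximability cannot be omitted from Theorem~\ref{thm_dim}.

\begin{theorem}\label{thm_wild}
For any $n\ge3$ there are a divergence-free $u\in\bigcap_{p<2}L^p(B)$ and a bounded weak solution $v\in H^1(B)$ of \eqref{ell} with $J(x)\ge1$ for every $x\in B$.
\end{theorem}

\subsection{Connections with earlier constructions}
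Our drifts consist of branching pipes which carry the values $1$ and $-1$ from $\partial B$ to every point of $K$. Barriers transported by the flow go back to \cite{SVZ,Wu}, and branching pipe flows were used by Kumar \cite{Kumar} to optimize heat transport. Large singular sets for minimizers of nonuniformly elliptic functionals were constructed by Fonseca, Mal\'y and Mingione \cite{FMM} and by Balci, Diening and Surnachev \cite{BDS2}. The building block for Theorem~\ref{thm_wild} combines Zhikov's homogeneous drift \cite{Zhikov} with the device, due to Balci, Diening and Surnachev \cite{BDS1}, of convolving a one-point example with a Cantor measure. The thin shear flows in Theorem~\ref{thm_generic} are modelled on the counterexample to local boundedness of Albritton and Dong \cite{AD}. For the upper bounds we use estimates from \cite{Zhang,AD} and the slicing method of Kontovourkis \cite{Kon} and Bella and Sch\"affner \cite{BS}.

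\subsection{The planar case}
We need $n\ge3$ for the pipes to pass each other. For $n=2$ the situation is different: smooth solutions of \eqref{ell} have a logarithmic modulus of continuity depending only on $\|u\|_{L^1}$ and $\|v\|_{L^\infty}$ \cite{SSSZ}. A parabolic version is proved in \cite{SVZ}.

\subsection{Organization of the paper}
Section~\ref{sec_drift} constructs the branching drifts. Section~\ref{sec_par} proves Theorem~\ref{thm_set} and the existence statements in Theorems~\ref{thm_main}(1) and~\ref{thm_dim}. The matching upper bounds are in Section~\ref{sec_upper}. Sections~\ref{sec_generic} and~\ref{sec_wild} prove Theorems~\ref{thm_generic} and~\ref{thm_wild}, which together give Theorem~\ref{thm_main}(2).

\section{Construction of branching drifts}\label{sec_drift}

Let $p,T,K$ be as in Theorem~\ref{thm_set}. We put $m=n-1$, write $x=(y,z)\in\R^m\times\R$, and denote balls in $\R^m$ by $B^m$. Set
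\[ s:=\max\Big\{1,\frac p{2p-2}\Big\},\qquad \beta_0:=1+s(n-3). \]
Then $d(n,p)=1+\beta_0p-sm(p-1)\le\beta_0$ and $d(n,p)<m$. We can therefore fix $\sigma$ and $\beta$ with
\begin{equation}\label{exponents}
 \dim_AK<\sigma<\beta<\beta_0,\qquad \sigma<1+\beta p-sm(p-1).
\end{equation}
A pipe of length $r$ will have radius comparable to $r^s$ and flux comparable to $r^\beta$. The inequality $\sigma<\beta$ lets a pipe feed all its branches, $\beta<\beta_0$ makes transport dominate diffusion, and the last inequality gives $u\in L^p$.

\subsection{The trees}
Let $L\ge10$, $r_k:=L^{-k}$ and $\epsilon:=L^{-\beta/m}$. Let $X_k$ be a maximal $r_{k+1}$-separated subset of $K$. To each $x\in X_k$ assign a point $x^-\in X_{k-1}$ with $|x-x^-|\le r_k$. At most $C_KL^\sigma$ points of $X_k$ have the same $x^-$, where $C_K$ is independent of $L$. Since $\sigma<\beta$, we can fix $L$ so large that $\epsilon\le\frac1{100}$ and that $B^m_{1/4}$ contains a $10\epsilon$-separated set $\mathcal A$ with at least $C_KL^\sigma$ points. Then fix $k_0$ with $20r_{k_0}<\dist(K,\partial B)$. From now on constants may depend on all these choices. In particular $\#X_k\le Cr_k^{-\sigma}$.

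A \emph{vertex} of level $k\ge k_0$ is a triple $\omega=(k,x,\pm)$ with $x\in X_k$. It is a \emph{root} if $k=k_0$. Otherwise its parent is $\omega^-=(k-1,x^-,\pm)$, with the same sign. Let $D_\omega$ be the horizontal $m$-dimensional disc of radius $r_k$ centered at $x^--10r_k\mathbf e_n$. We shall choose points $P_\omega=(y_\omega,z_\omega)\in D_\omega$ and put
\[ S_\omega:=[P_{\omega^-},P_\omega],\qquad\text{or}\qquad S_\omega:=\{y_\omega\}\times[-3,z_\omega]\ \text{ if $\omega$ is a root}. \]
For any such choice, siblings have the same height $z_\omega$, and $|P_\omega-x|\le12r_k$. If $\omega$ is not a root, then
\begin{equation}\label{geom}
 8r_{k-1}\le z_\omega-z_{\omega^-}\le11r_{k-1},\qquad |y_\omega-y_{\omega^-}|\le3r_{k-1},\qquad S_\omega\subset\bar B_{12r_{k-1}}(x^-).
\end{equation}

\begin{lemma}\label{lem_tree}
There are $\delta\in(0,1)$ and points $P_\omega\in D_\omega$ such that, for every vertex $\omega$ of level $k$,
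\begin{enumerate}
\item $\dist(S_\omega,K)\ge\delta r_k$;
\item $|y_\omega-y_{\omega'}|\ge\delta r_k$ if $\omega'$ is a sibling of $\omega$;
\item $\dist(S_\omega,S_{\omega'})\ge\delta r_k$ if $\omega'\ne\omega$ is not the parent, a child or a sibling of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $K$ to $\R^m$ is a compact null set, since $\sigma<m$. For the roots we choose distinct points $y_\omega$ outside this projection. We treat the other vertices one at a time, in order of increasing level, and require
\begin{itemize}
\item[(a)] $\dist(P_\omega,K)\ge\delta_1r_k$;
\item[(b)] $\dist(S_\omega,K)\ge\delta_2r_k$;
\item[(c)] $\dist(P_\omega,S_{\omega'})\ge\delta_3r_k$ for every earlier $\omega'$;
\item[(d)] $\dist(S_\omega,P_{\omega'})\ge\delta_4r_k$ for every earlier $\omega'\ne\omega^-$;
\item[(e)] $\dist(S_\omega,S_{\omega'})\ge\delta_5r_k$ for every earlier $\omega'$ other than $\omega^-$ and the siblings of $\omega$.
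\end{itemize}
The roots, listed in any order, satisfy these conditions if the $\delta_i$ are small.

Let $\omega$ be the next vertex, let $\Gamma$ be the convex hull of $P_{\omega^-}$ and $D_\omega$, and let $\tau:=\max\{\sigma,1\}<m$. Consider a set $Y$ whose part within distance $r_k$ of $\Gamma$ can be covered by $Na^{-\tau}$ balls of radius $ar_k$, for every $a\in(0,1)$. The proportion of points $P\in D_\omega$ with $\dist(P,Y)<ar_k$ is at most $CNa^{m-\tau}$. If $\dist(P_{\omega^-},Y)\ge a_0r_k$ and $2a\le a_0\le1$, then the proportion of $P$ with $\dist([P_{\omega^-},P],Y)<ar_k$ is at most $CNa_0^{-m}a^{m-\tau}$. Indeed, the central projection from $P_{\omega^-}$ to $D_\omega$ is $C/a_0$-Lipschitz on $\Gamma\setminus B_{a_0r_k/2}(P_{\omega^-})$.

These bounds apply to $Y=K$ with $N\le C$. They also apply to any subset of the union of the earlier segments, with $N\le C(\delta_2)$. To see this, note that by (b) and \eqref{geom}, an earlier segment of level $k'$ within distance $r_k$ of $\Gamma$ satisfies $\delta_2r_{k'}\le13r_{k-1}$. This leaves a bounded number of levels, and each contributes a bounded number of segments because $X_{k'}$ is separated.

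For (b) we can take $a_0=\delta_1$, by (a) for $\omega^-$. For (d) we can take $a_0=\delta_3$, by (c) for the earlier vertices. For (e) we can take $a_0=\min\{\delta_3,\delta_4\}$, by (c) and (d) for the earlier vertices. Hence $\delta_1,\dots,\delta_5$ can be fixed in this order, independently of $\omega$, so that each condition excludes at most one tenth of $D_\omega$. Thus $P_\omega$ can always be chosen.

Statements (1) and (2) follow from (b) and (c). Statement (3) follows from (e) when the level $k'$ of $\omega'$ is at most $k$, and also when $k'>k$ and $24r_{k'-1}\ge\delta_2r_k$. In the remaining case it follows from (b) and \eqref{geom}.
\end{proof}

Assign to the children $\omega$ of each vertex distinct points $a_\omega\in\mathcal A$, in such a way that $\sum a_\omega\cdot y_\omega$ is maximal. Exchanging two of the points shows that
\begin{equation}\label{monotone}
 (a_\omega-a_{\omega'})\cdot(y_\omega-y_{\omega'})\ge0\qquad\text{for siblings }\omega,\omega'.
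\end{equation}

\subsection{The pipes}
Let $\delta':=\delta/(100L)$. Fix a smooth function $h:\R\to[0,1]$ with $h=0$ on $(-\infty,\delta']$, $h=1$ on $[1-\delta',\infty)$ and $|h(\tau)-\tau|\le2\delta'$ on $[0,1]$. Put
\[ \rho_k:=c_0r_k^s,\qquad F_k:=\Lambda r_k^\beta, \]
where $c_0\in(0,\delta']$ is so small that $\sum_{k\ge k_0}\rho_k^2\le T$. The parameter $\Lambda\ge1$ will be chosen last, and constants do not depend on it.

For a vertex $\omega$ of level $k>k_0$, let $h_\omega(z):=h\big(\frac{z-z_{\omega^-}}{z_\omega-z_{\omega^-}}\big)$. Define the center and the radius of its pipe by
\[ \gamma_\omega:=(1-h_\omega)(y_{\omega^-}+\rho_{k-1}a_\omega)+h_\omega y_\omega,\qquad R_\omega:=(1-h_\omega)\epsilon\rho_{k-1}+h_\omega\rho_k . \]
For a root put $\gamma_\omega:=y_\omega$, $R_\omega:=\rho_{k_0}$ and $z_{\omega^-}:=-3$. In all cases
\begin{equation}\label{shape}
 C^{-1}\rho_k\le R_\omega\le C\rho_k,\qquad |\gamma_\omega'|+|R_\omega'|\le C,\qquad |\gamma_\omega''|+|R_\omega''|\le C\rho_k^{-1},
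\end{equation}
and $\gamma_\omega=y_\omega$, $R_\omega=\rho_k$ for $z\ge z_\omega-2\rho_k$. We set
\[ \xi:=\frac{y-\gamma_\omega(z)}{R_\omega(z)},\qquad \mathcal T_\omega:=\{|\xi|\le2,\ z_{\omega^-}\le z\le z_\omega\}. \]
The pipe $\mathcal T_\omega$ lies within distance $6\delta'r_{k-1}+3\rho_{k-1}<\delta r_k/3$ of $S_\omega$. Siblings have the same $h_\omega$ and $R_\omega$, and by \eqref{monotone}
\[ |\gamma_\omega-\gamma_{\omega'}|\ge2^{-1/2}\big(10(1-h_\omega)\epsilon\rho_{k-1}+h_\omega\delta r_k\big)>4R_\omega. \]
By Lemma~\ref{lem_tree}, the pipes therefore avoid $K$ and are pairwise disjoint, except that $\mathcal T_\omega$ meets the pipes of its children in the plane $z=z_\omega$.

Fix $f\in C_c^\infty(B^m_2)$ with $f=1$ near $\bar B_1^m$ and $\int f=0$, so that each pipe will contain its own return flow. On $\mathcal T_\omega\cap\{z\le z_\omega-\rho_k\}$ define
\begin{equation}\label{pipe}
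 u:=F_kR_\omega^{-m}f(\xi)\,\big(\gamma_\omega'+R_\omega'\xi,\ 1\big).
\end{equation}
Direct computation gives $u\cdot\nabla\xi=0$ and $\divr u=0$.

The remaining part of the pipe is a junction. With $\omega'$ running over the children of $\omega$, the function $f(\xi)-\sum_{\omega'}f((\xi-a_{\omega'})/\epsilon)$ has integral zero and compact support in the open set $B_2^m\setminus\bigcup_{\omega'}\bar B^m_\epsilon(a_{\omega'})$. This set is connected because $m\ge2$. Hence the function equals $\divr G_\omega$ for a smooth field $G_\omega$ compactly supported in the same set. Since $\mathcal A$ is finite, finitely many different fields $G_\omega$ suffice. On $\mathcal T_\omega\cap\{z\ge z_\omega-\rho_k\}$ define
\begin{equation}\label{junction}
 u:=F_k\rho_k^{-m}\big(h'(\tau)G_\omega(\xi),\ f(\xi)-h(\tau)\divr G_\omega(\xi)\big),\qquad \tau:=1+\frac{z-z_\omega}{\rho_k}.
\end{equation}
This field is divergence-free and agrees with \eqref{pipe} near $\tau=0$. Near $\tau=1$ it agrees with the formulas \eqref{pipe} for the children, because $F_{k+1}=\epsilon^mF_k$.

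Finally we close the lower end of each root pipe. There \eqref{pipe} has the form $(0,\divr G(y))$ with $G\in C_c^\infty(B^m_{2\rho_{k_0}}(y_\omega))$, and for $z\le-2$ we replace it by $(-h'(z+3)G,\,h(z+3)\divr G)$. Outside the pipes we put $u=0$. Let $u^{(j)}$ be the field obtained by the same construction after deleting all vertices of level greater than $j$.

\begin{lemma}\label{lem_drift}
The fields $u^{(j)}\in C_c^\infty(B_4)$ are divergence-free and converge to $u$ in $L^p(\R^n)$. On each compact subset of $\R^n\setminus K$ they coincide with $u$ for large $j$. In particular, $u$ is divergence-free in $\R^n$ and smooth outside $K$.
\end{lemma}

\begin{proof}
On a pipe of level $k$ we have $|u|+|u^{(j)}|\le CF_k\rho_k^{-m}$. The pipes of this level therefore contribute at most
\[ Cr_k^{-\sigma}\cdot r_k\rho_k^m\cdot(F_k\rho_k^{-m})^p\le C\Lambda^pr_k^{1+\beta p-sm(p-1)-\sigma} \]
to $\int|u|^p+|u^{(j)}|^p$. This is summable by \eqref{exponents}. Moreover, $u$ and $u^{(j)}$ differ only on pipes of level at least $j$, and for $j>k_0$ these lie within distance $Cr_j$ of $K$.
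\end{proof}

Define the \emph{core} and the \emph{outlet} of a vertex of level $k$ by
\begin{align*}
 \cC_\omega&:=\{|\xi|<1,\ z_{\omega^-}-2\rho_{k-1}<z<z_\omega-\rho_k\},\\
 O_\omega&:=\{|y-y_\omega|\le\rho_k/2,\ z=z_\omega-2\rho_k\}\subset\cC_\omega .
\end{align*}
For a root we let the core start at $z=-2$ instead. Any other core starts inside the pipe of its parent, and its bottom face is contained in $O_{\omega^-}$. By the choice of $G_{\omega^-}$, the drift equals $F_{k-1}\rho_{k-1}^{-m}\mathbf e_n$ on $\cC_\omega\cap\{z\le z_{\omega^-}\}$. Consequently \eqref{pipe} holds with $f=1$ on the whole core, and
\begin{equation}\label{core}
 u\cdot\nabla\xi=0,\qquad u\cdot\mathbf e_n\ge cF_k\rho_k^{-m}\qquad\text{in }\cC_\omega.
\end{equation}
The same is true for $u^{(j)}$ if $j\ge k$. All outlets, and the closures of all cores other than those of the roots, lie in $B$.

\section{The evolution along the pipes}\label{sec_par}

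The main result of this section says that the boundary values reach all the outlets with a small loss. We allow a ball larger than $B$ for later use.

\begin{theorem}\label{thm_outlet}
Given $\eta\in(0,1]$, the following holds for $\Lambda$ large enough and every $j\ge k_0$. Let $\Omega$ be a ball with $B\subset\Omega\subset\{z>-1\}$. Let $v\in C(\bar\Omega\times[0,\infty))$, $|v|\le1$, be a classical solution of \eqref{par} whose drift equals $u^{(j)}$ in $\Omega\cap B_4$. Suppose that $v=\pm1$ on $(\partial\Omega\cap\bar\cC_\omega)\times[0,\infty)$ for every root $\omega$ of sign $\pm$. Then
\[ \pm v\ge1-\eta/2\qquad\text{on }O_\omega\times[T,\infty) \]
for every vertex $\omega$ of sign $\pm$ and level at most $j$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_set}]
Choose $g\in C_c^\infty(B_4)$ with $|g|\le1$ and $g=\pm1$ on the root cores of sign $\pm$. Let $v_j$ solve \eqref{par} in $B$ with drift $u^{(j)}$ and with initial and boundary values $g$. Then $|v_j|\le1$, and testing with $v_j-g$ gives
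\begin{equation}\label{energy}
 \frac d{dt}\|v_j-g\|_{L^2}^2+\|\nabla(v_j-g)\|_{L^2}^2\le\|\nabla g\|_{L^2}^2+4\|u^{(j)}\cdot\nabla g\|_{L^1}.
\end{equation}
By Lemma~\ref{lem_drift}, a subsequence converges to an approximable solution $v$ with the same data. By interior regularity, the convergence is smooth on compact subsets of $(B\setminus K)\times(0,\infty)$. Thus the bounds of Theorem~\ref{thm_outlet} hold for $v$ on all outlets. Every point of $K$ is within distance $Cr_k$ of an outlet of level $k$ and of either sign, for every $k$. Hence $J\ge2-\eta$ on $K\times[T,\infty)$. For \eqref{ell} we repeat the argument with stationary $v_j$.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorems~\ref{thm_main}(1) and~\ref{thm_dim}]
Take self-similar Cantor sets $K_i\subset B$ with $\dim_HK_i=\dim_AK_i$ strictly increasing to $d(n,p)$. Let $u_i,g_i$ be as in the previous proof, with $\eta=1$. Transplant them by similarities of ratio $\epsilon_i$, multiplying the drift by $\epsilon_i^{-1}$, and keep the same names. We choose the similarities so that the images of $B_4$ are disjoint, and so that the image of $B$ touches $\partial B$ from inside at the image of $-\mathbf e_n$.

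The quantities $\|u_i^{(j)}\|^p_{L^p}$, $\|\nabla g_i\|^2_{L^2}$ and $\|u_i^{(j)}\cdot\nabla g_i\|_{L^1}$ are multiplied by $\epsilon_i^{n-p}$, $\epsilon_i^{n-2}$ and $\epsilon_i^{n-2}$. For small $\epsilon_i$ they are at most $2^{-i}$, uniformly in $j$. Solve \eqref{ell} in $B$ with drift $\sum_{i\le j}u_i^{(j)}$ and boundary values $\sum_{i\le j}g_i$. By \eqref{energy}, a subsequence converges to an approximable solution in $H^1(B)$ with drift $\sum_iu_i\in L^p$. Theorem~\ref{thm_outlet} applies to each copy in its own coordinates. So $\Sigma$ contains all the transplanted sets $K_i$, and $\dim_H\Sigma\ge d(n,p)$. The reverse inequality is proved in Section~\ref{sec_upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_outlet}]
We treat the sign $+$. Let $\omega$ have level $k\le j$. Its \emph{inlet} is the bottom face of $\cC_\omega$, or $\partial\Omega\cap\bar\cC_\omega$ if $\omega$ is a root. We claim that if $1-v\le e$ on the inlet for $t\ge t_0$, where $e\ge0$, then
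\begin{equation}\label{step}
 1-v\le e+C\Lambda^{-1}r_k^{\beta_0-\beta}\qquad\text{on }O_\omega\text{ for }t\ge t_0+\rho_k^2 .
\end{equation}
Fix a smooth $\varphi\ge0$ on $\R^m$ with $\varphi=0$ for $|\xi|\le\frac12$ and $\varphi=1$ for $|\xi|=1$. Fix a smooth nondecreasing $\vartheta$ with $\vartheta=0$ on $(-\infty,-2]$ and $\vartheta(-1)=1$. Let $z_*$ be the height of the bottom of $\cC_\omega$, and put
\[ \psi:=\varphi(\xi)+\vartheta\Big(\frac{z-z_\omega}{\rho_k}\Big)+\Big(1-\frac{t-t_0}{\rho_k^2}\Big)_+^2+b(z-z_*),\qquad b>0. \]
By \eqref{shape} and \eqref{core},
\[ \partial_t\psi-\Delta\psi+u\cdot\nabla\psi\ge-C\rho_k^{-2}+cbF_k\rho_k^{-m}\qquad\text{in }\cC_\omega\times(t_0,\infty). \]
This is nonnegative for $b=C'\rho_k^{n-3}/F_k$. We have $\psi\ge0$, and $\psi\ge1$ on the side and the top of the core and at $t=t_0$. Hence $1-v\le e+2\psi$ on the parabolic boundary of $(\cC_\omega\cap\Omega)\times(t_0,\infty)$, and by the maximum principle also inside. On $O_\omega$, for $t\ge t_0+\rho_k^2$, only the last term of $\psi$ is nonzero. It is at most $Cbr_k\le C\Lambda^{-1}r_k^{\beta_0-\beta}$, which proves \eqref{step}.

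For a root we can take $e=t_0=0$. The inlet of any other vertex lies in the outlet of its parent. By induction, the total loss is at most $C\Lambda^{-1}\sum_{k\ge k_0}r_k^{\beta_0-\beta}$ and the total delay is at most $\sum_{k\ge k_0}\rho_k^2\le T$. Since $\beta<\beta_0$, the loss is at most $\eta/2$ for large $\Lambda$.
\end{proof}

\section{Upper bounds for the discontinuity set}\label{sec_upper}

In this section $\frac{n-1}2<p<n$. Let $q=\frac{2(n-1)}{n-3}$ if $n\ge4$, and let $q$ be any large finite number if $n=3$. Then $H^1(\mathbb S^{n-1})\subset L^q(\mathbb S^{n-1})$, and
\[ \kappa:=\frac q2\Big(1-\frac1p\Big)-1>0 . \]
Note that $p\kappa=2p-3$ for $n=4$, while $\kappa$ is arbitrarily large for $n=3$. We write
\[ A(x,r):=r^{1-n/p}\|u\|_{L^p(B_r(x))}. \]
The upper bounds follow from the next two statements.

\begin{theorem}\label{thm_local}
Let $v$ be an approximable solution and $t\in I$. Every point of $B$ has a neighborhood $U$, with a finite measure $\nu$ on $U$ and a constant $C$, such that
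\begin{gather}
 \nu(\bar B_r(x))\le Cr^{n-1-n/p},\label{cacc}\\
 J(x,t)^2\le C\big(1+A(x,r)\big)^{1/\kappa}r^{2-n}\nu(\bar B_r(x))\label{jump}
\end{gather}
whenever $B_{2r}(x)\subset U$. Moreover, if $p\ge2$ and $\liminf_{r\to0}A(x,r)<\infty$, then $J(x,t)=0$.
\end{theorem}

\begin{lemma}\label{lem_approx}
If also $p\ge2$, every bounded weak solution is approximable.
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm_main}(1) and~\ref{thm_dim}]
If $p\ge2$, then $\Sigma_t$ is contained in the set of those $x$ for which $r^{-\lambda}\int_{B_r(x)}|u|^p\to\infty$ as $r\to0$. This set depends only on $u$. It has zero $\lambda$-dimensional packing measure, because a Borel set on which a finite measure $\mu$ has lower $\lambda$-density greater than $M$ has packing measure at most $C\mu(\R^n)/M$; see \cite[Chapter 2]{Fal}.

Let $p<2$, so that $n\in\{3,4\}$. Fix $a>d(n,p)$ and put $\mu:=\nu+|u|^pdx$ on $U$. If $\mu(\bar B_r(x))\le r^a$, then \eqref{jump} gives
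\[ J(x,t)^2\le Cr^{a+2-n}+Cr^{a+2-n+(a+p-n)/(p\kappa)}. \]
The first exponent is positive since $d(n,p)\ge n-2$. For $n=3$ the second is positive if we take $\kappa$ large. For $n=4$ it equals $\frac{(2p-2)a-(3p-2)}{2p-3}>0$. Hence every $x\in\Sigma_t\cap U$ satisfies $\mu(\bar B_r(x))>r^a$ for all small $r$. Counting disjoint balls, we see that $\Sigma_t\cap U$ is a countable union of sets of upper box dimension at most $a$. Thus $\dim_P\Sigma_t\le a$.
\end{proof}

The same estimates show that a set can be too unevenly distributed to consist of discontinuities.

\begin{proposition}\label{prop_box}
In the range of Theorem~\ref{thm_main}(1), there is a compact set $K\subset B$ of upper box dimension less than $\lambda$ which is not contained in $\Sigma_t$ for any divergence-free $u\in L^p(B)$, any bounded weak solution and any $t$.
\end{proposition}

\begin{proof}
Let $\sigma<\lambda$ be close to $\lambda$, and put $\theta:=1-\sigma/n$. Let $E$ consist of the sums $\sum_ie_i2^{-i}$ with $e_i\in\{0,1\}$, where $e_i=0$ unless $\theta j!<i\le j!$ for some $j\ge j_0$. For large $j_0$ the set $K:=E^n$ lies in $B$, and its upper box dimension is $n(1-\theta)=\sigma$.

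Suppose $K\subset\Sigma_t$. As $J(\cdot,t)$ is upper semicontinuous, Baire's theorem gives $J(\cdot,t)\ge c>0$ on a nonempty relatively open subset of $K$. For large $j$ and $r=2^{-j!}$, this subset contains at least $c'r^{-\sigma}$ points which are $r$-separated and lie within distance $Cr^\theta$ of a fixed point. By \eqref{cacc} and the pigeonhole principle, one of these points $x$ satisfies both
\[ \int_{B_{r/3}(x)}|u|^p\le Cr^\sigma\qquad\text{and}\qquad\nu(\bar B_{r/3}(x))\le Cr^{\sigma+\theta(n-1-n/p)}. \]
Then \eqref{jump} gives $c^2\le Cr^e$ with $e=2-n+\sigma+\theta(n-1-\frac np)-\frac{\lambda-\sigma}{p\kappa}$. As $\sigma\to\lambda$ we have $e\to1-\frac pn>0$. For $\sigma$ close enough to $\lambda$, letting $j\to\infty$ gives a contradiction.
\end{proof}

To prove Theorem~\ref{thm_local} we use a known result and three lemmas. In all four statements the drift is smooth, divergence-free and independent of time. The known result is the time-independent case of the theorem on $L^p_xL^q_t$ drifts in \cite{AD}.

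\begin{theorem}[Zhang \cite{Zhang}; Albritton and Dong \cite{AD}]\label{thm_AD}
Let $p>\frac{n-1}2$, and let $Q'\Subset Q$ be bounded space-time cylinders. Smooth solutions of \eqref{par} in $Q$ satisfy $\sup_{Q'}|w|\le C\|w\|_{L^1(Q)}$. If also $p\ge2$, positive smooth solutions of \eqref{ell} in $B_1$ satisfy $\sup_{B_{1/2}}w\le C\inf_{B_{1/2}}w$. The constants depend only on $n$, $p$, the domains, and an upper bound for $\|u\|_{L^p}$.
\end{theorem}

\begin{lemma}\label{lem_time}
Smooth solutions of \eqref{par} in $Q$ satisfy $\sup_{Q'}|\partial_tw|\le C\sup_Q|w|$, with the same dependence of $C$.
\end{lemma}

\begin{lemma}\label{lem_osc}
Smooth solutions of \eqref{ell} in $\bar B_1$ satisfy
\[ \Big(\osc_{B_{1/2}}w\Big)^2\le C(n,p,q)\big(1+\|u\|_{L^p(B_1)}\big)^{1/\kappa}\int_{B_1}|\nabla w|^2 . \]
\end{lemma}

\begin{lemma}[cf.\ \cite{Stam}]\label{lem_stam}
Let $\Omega$ be a ball, let $u\in C^\infty(\bar\Omega)$, and let $h\in H^1_0(\Omega)$ solve $-\Delta h+u\cdot\nabla h=f+\divr F$, where $f$ and $F$ vanish outside a ball of radius $\varrho$. Then
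\[ \|h\|_{L^\infty}+\varrho^{1-n/2}\|\nabla h\|_{L^2}\le C(n)\big(\varrho^2\|f\|_{L^\infty}+\varrho\|F\|_{L^\infty}\big). \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_local}]
Let $u_j,v_j$ be the smooth approximations, and put $V_j:=v_j(\cdot,t)$. By Lemma~\ref{lem_time} the $v_j$ are locally uniformly Lipschitz in time. So in a small ball $U$ we have $V_j\to v(\cdot,t)$ weakly-$*$, and
\[ -\Delta V_j+u_j\cdot\nabla V_j=f_j,\qquad |V_j|+|f_j|\le C. \]
Testing with $V_j$ times the square of a cutoff function gives
\[ \int_{B_{3r/2}(x)}|\nabla V_j|^2\le Cr^{n-2}+\frac Cr\int_{B_{2r}(x)}|u_j|\le Cr^{n-1-n/p}. \]
After shrinking $U$ and passing to a subsequence, the measures $(1+|\nabla V_j|^2)dx$ converge weakly to a finite measure $\nu$ which satisfies \eqref{cacc}.

In $B_r(x)$ write $V_j=w_j+h_j$, where $w_j$ solves the homogeneous equation and $h_j\in H_0^1(B_r(x))$. By Lemma~\ref{lem_stam}, $|h_j|\le Cr^2$ and $\int|\nabla h_j|^2\le Cr^{n+2}$. We apply Lemma~\ref{lem_osc} to the rescaled $w_j$ and let $j\to\infty$. This gives \eqref{jump}; the terms coming from $h_j$ are absorbed because $r^{2-n}\nu(\bar B_r(x))\ge cr^2$.

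Finally, let $p\ge2$, and suppose that $A(x,r)$ is bounded along a sequence $r\to0$. Put $o(r):=\limsup_j\osc_{B_r(x)}V_j$. This function is bounded and nondecreasing, and $J(x,t)\le o(0+)$. Along the sequence, the Harnack inequality applied to $w_j$ gives $o(r/2)\le\theta o(r)+Cr^2$ with a fixed $\theta<1$. Hence $o(0+)=0$.
\end{proof}

We now prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem_approx}]
Let $Q\Subset B\times I$ be a cylinder, and let $u_j$ be mollifications of $u$. Let $h_j$ solve
\[ \partial_th_j-\Delta h_j+u_j\cdot\nabla h_j=\divr\big((u-u_j)v\big)\quad\text{in }Q \]
with zero initial and boundary values. Since $(u-u_j)v\to0$ in $L^2(Q)$, the energy estimate gives $h_j\to0$ in $L^2(Q)$. The function $v+h_j$ solves \eqref{par} with drift $u_j$, so it is smooth. By Theorem~\ref{thm_AD} it is locally bounded, uniformly in $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_time}]
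Let $|w|\le1$ in $Q$, and take $Q'\Subset Q''\Subset Q$. The local energy estimate bounds $\nabla w$ in $L^2$ near $\bar Q''$. So the spatial mollification $w_a$ at scale $a$ satisfies $\|w-w_a\|_{L^2(Q'')}\le Ca$, while the equation gives $|\partial_tw_a|\le Ca^{-n-1}$. Write $\delta_\tau w:=w(\cdot,\cdot+\tau)-w$ for small $\tau>0$. The choice $a=\tau^{1/(n+2)}$ gives $\|\delta_\tau w\|_{L^2(Q'')}\le C\tau^{1/(n+2)}$. Because the drift is independent of time, $\delta_\tau w$ is again a solution, and Theorem~\ref{thm_AD} yields
\[ \sup_{Q'}|\delta_\tau w|\le C\tau^{1/(n+2)}\sup_Q|w|. \]
We apply this $N=n+3$ times on nested cylinders and obtain $|\delta_\tau^Nw|\le C\tau^{N/(n+2)}$ locally in $Q$. A bounded function of one variable whose $N$th differences are $O(\tau^\theta)$ with $\theta>1$ is Lipschitz, with a corresponding bound, by Marchaud's inequality \cite[Chapter 2]{DL}. This proves the lemma.
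\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_osc}]
Let $A:=\|u\|_{L^p(B_1)}$. By linearity and Poincar\'e's inequality, it suffices to show that $\|w\|^2_{H^1(B_1)}\le c(1+A)^{-1/\kappa}$ implies $w\le1$ in $B_{1/2}$. Put
\[ w_i:=(w-1+2^{-i})_+,\qquad R_i:=\tfrac12(1+2^{-i}),\qquad E_i:=\|w_i\|^2_{H^1(B_{R_i})}. \]
Choose a sphere $S=\partial B_R$ with $R_{i+1}<R<R_i$ on which
\[ \int_Sw_i^2+|\nabla w_i|^2\le C2^iE_i,\qquad\|u\|_{L^p(S)}\le C2^iA. \]
For $0<b\le b'$ we have $w_{i+1}^b\le2^{(i+1)(b'-b)}w_i^{b'}$. Since $q>2p'$, where $p'=\frac p{p-1}$, the Sobolev inequalities on $S$ and on $B_{R_i}$ give
\[ \int_Sw_{i+1}^2+w_{i+1}^{2p'}\le C^{i+1}E_i^{q/2},\qquad\int_{B_{R_i}}w_{i+1}^2\le C^{i+1}E_i^{n/(n-2)}. \]
Multiply the equation by $w_{i+1}$ and integrate over $B_R$. Since $\divr u=0$,
\[ \int_{B_R}|\nabla w_{i+1}|^2\le\int_Sw_{i+1}|\nabla w_i|+\frac12|u|w_{i+1}^2\le C^{i+1}\big(E_i^{(q+2)/4}+AE_i^{1+\kappa}\big). \]
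Thus $Y_i:=(1+A)^{1/\kappa}E_i$ satisfies $Y_{i+1}\le C^{i+1}Y_i^{1+\kappa'}$ as long as $Y_i\le1$, where $C$ and $\kappa'>0$ are independent of $A$. If $Y_0$ is small then $Y_i\to0$, and so $w\le1$ in $B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_stam}]
Let $M:=\varrho\|f\|_{L^\infty}+\|F\|_{L^\infty}$. For $k\ge0$, let $a(k)$ be the measure of the part of $\{h>k\}$ inside the given ball of radius $\varrho$. When we test with $(h-k)_+$ the drift term vanishes, and we get
\[ \|\nabla(h-k)_+\|_{L^2}\le CMa(k)^{1/2}. \]
For $k=0$, applied to $\pm h$, this is the gradient bound. By the Sobolev inequality, $(l-k)a(l)^{1/2-1/n}\le CMa(k)^{1/2}$ for $l>k$. Stampacchia's iteration gives $a(k)=0$ for $k=C'M\varrho$, and then $(h-k)_+=0$ by the displayed inequality. The same applies to $-h$.
\end{proof}

\section{The range $p\le\frac{n-1}2$}\label{sec_generic}

Let $X$ be the space of divergence-free fields in $L^p(B)$. By dilation and mollification, those which are smooth on $\bar B$ are dense. Together with \eqref{energy}, this shows that every $u\in X$ and every Lipschitz $g$ admit an approximable solution, which may be taken stationary. Hence Theorem~\ref{thm_generic}, with $g$ nonconstant on $\partial B$, proves Theorem~\ref{thm_main}(2) for $p\le\frac{n-1}2$.

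\begin{proof}[Proof of Theorem~\ref{thm_generic}]
Let $B'\Subset B$ be a ball with rational center and radius, and let $N\in\N$. Let $\mathcal E(B',N)$ be the set of $u\in X$ for which there exist $g$ with $\|g\|_{W^{1,\infty}(B)}\le N$ and a weak solution $v$ in $B\times(0,1/N)$ such that
\[ |v|\le N,\qquad\|v-g\|_{L^2_tH^1_0}\le N,\qquad v(\cdot,1/N)\le M-1/N\ \text{ a.e.\ in }B', \]
where $M:=\max_{\partial B}g$. Suppose that $u$ lies in none of these sets. After a translation in time, we see that every solution in the theorem has essential supremum at least $M$ in every ball and at every time. Applying this also to $-v$ gives the conclusion. By Baire's theorem, it remains to show that $\mathcal E(B',N)$ is closed and has empty interior.

Let $u_j\to u$ with $u_j\in\mathcal E(B',N)$. Along a subsequence, $g_j$ converges uniformly, and $v_j$ converges weakly-$*$ in $L^\infty$ and weakly in $L^2_tH^1_x$. The limit solves the equation with drift $u$. For each test function $\phi$ the functions $t\mapsto\int v_j\phi$ are uniformly Lipschitz, so $v_j(\cdot,1/N)$ converges weakly to $v(\cdot,1/N)$. Thus $u\in\mathcal E(B',N)$.

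To show that the interior is empty, it suffices to approximate a given smooth $u$ by fields outside $\mathcal E(B',N)$. We first build a jet which starts at a given point $b\in\partial B$. Use orthonormal coordinates $(y,z)$ with origin $b$, in which the center of $B'$ is $(0,\ell)$ with $\ell>0$. Let $\delta_0$ be the radius of $B'$, and put
\[ \cC:=B\cap\{|y|<\delta,\ z<\ell-\delta_0/4\}. \]
As $\delta\to0$, the set $\bar\cC\cap\partial B$ shrinks to $b$. Fix a smooth nondecreasing $\vartheta$ with $\vartheta=0$ for $z\le\ell-\delta_0/2$ and $\vartheta(\ell-\delta_0/4)=1$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and put
\[ \varphi(y):=\chi\big(\delta\log(\delta/|y|)\big),\qquad \varphi(0):=1. \]
With $m=n-1$, we have $|\nabla\varphi|\le C\delta|y|^{-1}$ and $|\Delta\varphi|\le C(\delta^2+(m-2)\delta)|y|^{-2}$, and both vanish outside $\{\delta e^{-1/\delta}\le|y|\le\delta\}$. Hence, as $\delta\to0$,
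\[ \|\nabla\varphi\|_{L^{m/2}(\R^m)}\to0,\qquad\|\Delta\varphi\|_{L^{m/2}(\R^m)}\le C\big(\delta^2+(m-2)\delta\big)\delta^{-2/m}\to0 . \]
For any fixed $C_0$ we can therefore find $V\in C_c^\infty(B^m_{2\delta})$ with
\[ V\ge C_0(1+|\nabla\varphi|+|\Delta\varphi|)\ \text{ in }B_\delta^m,\qquad\|V\|_{L^{m/2}}\to0\ \text{ as }\delta\to0. \]
The jet $V(y)\mathbf e_n$ is divergence-free and tends to zero in $L^p(B)$.

Now choose finitely many points $b\in\partial B$ such that each point of $\partial B$ is within distance $1/(6N^2)$ of one of them, and such that the lines joining them to the center of $B'$ are distinct. Let $\tilde u$ be the sum of $u$ and the corresponding jets. The lines meet only at the center of $B'$, so for small $\delta$ each set $\cC$ meets only its own jet.

Suppose that $\tilde u\in\mathcal E(B',N)$, with $g$ and $v$ as in the definition. Since $\tilde u$ is smooth, $v$ is a classical solution, continuous on $\bar B\times(0,1/N]$. One of the chosen points $b$ has $g(b)\ge M-\frac1{6N}$. If $\delta$ is small, independently of $g$, then $g\ge M-\frac1{3N}$ on the corresponding set $\bar\cC\cap\partial B$. Consider
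\[ \psi:=M-\frac1{3N}-\frac{z+2}{12N}-2N\big(1-\varphi(y)+\vartheta(z)+2(1-Nt)\big). \]
Since $|z|<2$ in $B$ and $M-2N\le-N$, we have $\psi\le v$ on the parabolic boundary of $\cC\times(\frac1{2N},\frac1N)$. In this cylinder,
\[ \partial_t\psi-\Delta\psi+\tilde u\cdot\nabla\psi\le C(u,N,\delta_0)\big(1+|\nabla\varphi|+|\Delta\varphi|\big)-\frac V{12N}\le0, \]
provided that $C_0$ was chosen large, independently of $\delta$. By the maximum principle, $v\ge\psi\ge M-\frac2{3N}$ at the point $(0,\ell-\delta_0/2)\in B'$ at time $1/N$. This contradicts the definition of $\mathcal E(B',N)$. Hence $\tilde u\notin\mathcal E(B',N)$, while $\tilde u\to u$ as $\delta\to0$.
\end{proof}

\section{The elliptic case with $p<2$}\label{sec_wild}

We prove Theorem~\ref{thm_wild} by inserting small copies of the following building block at a dense set of points.

\begin{lemma}\label{lem_block}
There are a compactly supported divergence-free field $W\in\bigcap_{p<2}L^p(\R^n)$ and a function $Z\in H^1_{\rm loc}(\R^n)$, both smooth outside a compact null set, such that
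\[ -\Delta Z+\divr(WZ)=0\ \text{ in }\R^n,\qquad \operatorname{ess\,sup}Z=1=-\operatorname{ess\,inf}Z, \]
and $|Z|+|x||\nabla Z|\le C|x|^{2-n}$ for large $|x|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_wild}]
Call a pair $(u,w)$ \emph{admissible} if $u\in\bigcap_{p<2}L^p$ is divergence-free, $w\in H^1$, $\|w\|_{L^\infty}<1$, and both are compactly supported in $B$ and smooth outside a compact null set $\mathcal N$. Its residual is $-\Delta w+\divr(uw)$.

We describe one modification, at a point $x_0\in B\setminus\mathcal N$. Translate $x_0$ to the origin and put $a:=\frac12(1-|w(0)|)$. Fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$. Let $R$ be large, with $\supp W\subset B_R$, and let $\varrho$ be so small that $\bar B_{4\varrho}$ avoids $\mathcal N$ and the boundary of the domain. Define
\begin{gather*}
 \tilde W:=\frac R\varrho W\Big(\frac{Rx}\varrho\Big),\qquad \tilde Z:=Z\Big(\frac{Rx}\varrho\Big)\psi\Big(\frac x\varrho\Big),\qquad \tilde w:=(w-w(0))\psi\Big(\frac x{2\varrho}\Big),\\
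 u':=u+\tilde W,\qquad w':=w-\tilde w+a\tilde Z .
\end{gather*}
In $B_{2\varrho}$ we have $w'=w(0)+a\tilde Z$. Elsewhere $w'$ is a convex combination of $w$ and $w(0)$. So $(u',w')$ is admissible, and $\divr(\tilde Ww')=a\divr(\tilde W\tilde Z)$. The residual changes by $f+\divr F$, where
\[ f:=a\big(-\Delta\tilde Z+\divr(\tilde W\tilde Z)\big),\qquad F:=\nabla\tilde w+u(a\tilde Z-\tilde w). \]
Both are supported in $B_{4\varrho}$. By the equation and the decay of $Z$, we have $\varrho^2|f|\le CR^{2-n}$. Since $u$ and $w$ are smooth near the origin, $F$ stays bounded as $\varrho\to0$. Choosing first $R$ and then $\varrho$, we can make
\begin{equation}\label{cost}
 \varrho^2\|f\|_{L^\infty}+\varrho\|F\|_{L^\infty}+\|w'-w\|_{H^1}+\|\tilde W\|_{L^p}+|B_{4\varrho}|
\end{equation}
as small as we wish, for any given $p<2$. Moreover, $B_\varrho$ contains points outside the new null set at which $w'>w(0)+\frac14(1-|w(0)|)$, and others at which $w'<w(0)-\frac14(1-|w(0)|)$.

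The map $\tau\mapsto\tau+\frac14(1-|\tau|)$ is increasing, and its iterates tend to $1$ on $(-1,1)$. So in any given ball, finitely many modifications produce a nonempty open set on which $w>\frac34$. The same holds with $w<-\frac34$.

Start from $(0,0)$ and do this successively for both signs and all rational balls in $B$. At the $j$th modification, make \eqref{cost}, with $p=2-1/j$, smaller than $c2^{-j}$, and also smaller than $2^{-j-1}$ times the measure of each open set produced so far. Here $c=c(n)$ is small. In the limit we obtain a divergence-free $u\in\bigcap_{p<2}L^p(\R^n)$ and $w\in H_0^1(B)$ with $|w|\le1$. Both $\{w>\frac34\}$ and $\{w<-\frac34\}$ have positive measure in every ball in $B$, and
\[ -\Delta w+\divr(uw)=\sum_j(f_j+\divr F_j). \]

Let $u_i$ be mollifications of $u$. Applying Lemma~\ref{lem_stam} term by term, we find $h_i\in H_0^1(B)$ with $-\Delta h_i+u_i\cdot\nabla h_i=\sum_j(f_j+\divr F_j)$ and $\|h_i\|_{L^\infty}+\|\nabla h_i\|_{L^2}\le\frac14$. A weak limit $h$ satisfies the same bound and solves this equation with drift $u$. Then $v:=w-h$ is a bounded weak solution of \eqref{ell} whose essential oscillation in every ball is at least $1$.
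\end{proof}

It remains to construct the building block.

\begin{proof}[Proof of Lemma~\ref{lem_block}]
Let $E\subset[0,1]$ be the symmetric Cantor set whose $k$th generation consists of $2^k$ intervals of length $l_k:=2^{-k}(k+1)^{-2}$. Let $K:=\{0\}\times E^{n-2}\subset\R^m$, regarded as a subset of $\{z=0\}$. Its natural probability measure $\mu$ satisfies $\mu(B_r(x))\le C_Dr^D$ for every $0<D<n-2$. Put $H:=\{z>0\}$.

Choose $\eta\in C_c^\infty(B_3^m\cap\{|\xi_1|>1\})$ with $\int\eta=0$ and $\int_{\xi_1>0}\eta=1$. Write $\eta=\divr G$ with $G\in C_c^\infty(B_3^m)$. Let $\chi$ be smooth, with $\chi=1$ for $z\le3$ and $\chi=0$ for $z\ge4$. Define
\[ W_0(y,z):=\chi(z)z^{-n}\eta(y/z)\,(y,z)-\chi'(z)z^{2-n}\big(G(y/z),0\big)\quad\text{in }H, \]
and $W_0:=0$ elsewhere. This field is integrable, and it is smooth and divergence-free away from the origin. Its flux out of the origin is $\int\eta=0$, so it is divergence-free in $\R^n$. Let $W$ be the sum of $\mu*W_0$ and its mirror image in $\{z=0\}$. Thus the horizontal components of $W$ are even in $z$ and the vertical component is odd. The field $W$ is divergence-free, compactly supported and smooth outside $K$. In $H$ we have $|W|\le Cz^{1-n}\mu(B^m_{3z}(y))$, and so
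\[ \int_{\R^m}|W(y,z)|^p\,dy\le Cz^{(D+1-n)(p-1)}. \]
For $p<2$ and $D$ close to $n-2$, this is integrable at $z=0$.

Let $\theta(\tau):=\min\{1,\tau_+\}$ and
\[ \zeta(y,z):=\theta\Big(\frac{y_1}z\Big)\,\theta\Big(5-\frac{\dist(y,K)}z\Big)\,\theta(2-z)\qquad\text{in }H. \]
Then $|\nabla\zeta|\le C/z$. For $l_{k+1}\le z\le l_k$, the support of $\zeta(\cdot,z)$ has measure at most $C2^{k(n-2)}l_k^{n-1}$. Hence
\[ \int_H|\nabla\zeta|^2\le C\sum_{k\ge0}(2^kl_k)^{n-2}<\infty. \]
Since $\zeta$ vanishes near every point of $\partial H\setminus K$, it belongs to $H_0^1(H)$. Near $\supp W\cap\{0<z<3\}$, the function $\zeta$ equals $\theta(2-z)$ where $y_1>0$, and vanishes where $y_1<0$. Therefore $W\cdot\nabla\zeta$ is bounded and supported in $\{1\le z\le2\}$. At these heights the upward flux of $W$ through $\{y_1>0\}$ is $1$, so
\begin{equation}\label{defect}
 \int_H\zeta\,W\cdot\nabla\zeta=-\int_1^2(2-z)\,dz=-\frac12 .
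\end{equation}

In $\Omega_j:=B_j\cap\{z>1/j\}$ the field $W$ is smooth and bounded. Let $\zeta+w_j$ be the solution of \eqref{ell} in $\Omega_j$ with drift $W$ and $w_j\in H^1_0(\Omega_j)$, and extend $w_j$ by zero. Then $0\le\zeta+w_j\le1$, and testing with $w_j$ gives
\[ \int|\nabla w_j|^2=-\int\nabla\zeta\cdot\nabla w_j-\int w_j\,W\cdot\nabla\zeta . \]
So $\nabla w_j$ is bounded in $L^2(H)$. A subsequence of $w_j$ converges weakly to some $w\in L^{2n/(n-2)}(H)$ with zero trace, and the last identity holds for $w$ with $\le$ in place of $=$. By \eqref{defect} this rules out $w=-\zeta$. Hence $Z:=\zeta+w$ is a nonzero bounded solution in $H$ with zero trace.

Extend $Z$ as an odd function of $z$. Then $\nabla Z-WZ\in L^1_{\rm loc}(\R^n)$, and we claim that
\[ \int(\nabla Z-WZ)\cdot\nabla\phi=0\qquad\text{for all }\phi\in C_c^\infty(\R^n). \]
If $\phi$ is even in $z$, the integrand is odd. If $\phi$ is odd, the integral is twice the integral over $H$. There we test with $\phi\,\theta(jz-1)$, whose gradients are uniformly bounded and converge pointwise to $\nabla\phi$ as $j\to\infty$. This proves the claim.

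It follows that $Z$ is smooth outside $K$. Outside a large ball it is harmonic and belongs to $L^{2n/(n-2)}$, which gives the stated decay. Finally we divide $Z$ by $\|Z\|_{L^\infty}$.
\end{proof}

\end{document}
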